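\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[round]{natbib}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\vspace{2mm}\noindent\textbf{#1}}
\newcommand{\gloss}[1]{\vspace{2mm}\textit{#1}}
\newcommand{\done}{\hfill$\blacksquare$\vspace{2mm}}

\begin{document}

\title{Hierarchical Bayesian Persuasion in General Games:\\Two Vice Presidents Suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We study persuasion through a chain of intermediaries, each of whom may garble what she is told. The prior, the state space, and the utilities are arbitrary, and the receiver has finitely many actions. Any player can silence the chain, so the receiver can at best obtain his favorite outcome among those that every player weakly prefers to silence. We show that, under a generic regularity condition, he gets arbitrarily close to this bound by appointing two vice presidents, whatever the length of the chain and the number of actions. One vice president is not enough in general. With two actions, we characterize the equilibrium in closed form, and one vice president attains the bound exactly. Finally, we answer negatively the question of \citet{M} whether a few pivotal intermediaries determine the outcome of a non-binary decision: with two states and three actions, every member of an arbitrarily long chain can be indispensable.

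\section{Introduction}

A president learns about a project from reports that have climbed several layers of an organization. Each layer has its own interests and can suppress information. The president cannot replace these layers, and he cannot commit to how he will act. He can, however, choose the people who report directly to him. How much is this choice worth? How many such people does he need? Can he predict the outcome by looking at a few members of the organization?

\citet{M} studies these questions for binary decisions in two environments. In the first, the state is binary. In the second, the state is uniform on $[0,1]$, payoff differences are linear, and one action gives the initial sender zero (his Propositions 4--6). In both, a few pivotal players determine the outcome, and well-chosen vice presidents restore efficiency (his Corollaries 4, 6, 8, and 9). He leaves open whether a few players remain pivotal when the decision is not binary. We allow any prior, any integrable utilities, and any finite set of actions.

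First, we solve all binary-action games. An intermediary may wish to dilute a recommendation, that is, to make it more often. She is deterred exactly when someone closer to the receiver is on the verge of rejecting it. This reduces the game with $n$ players to at most $n+1$ linear programs (Proposition 1). With linear payoff differences, at most three intermediaries matter, for every prior (Proposition 2).

Next, we show that this is as far as the pivotal structure extends. With three states and two actions, or with two states and three actions, there are arbitrarily long hierarchies in which no proper subset of the intermediaries reproduces the outcome (Proposition 4).

Our main result is that vice presidents keep their power all the same. Let $B$ be the receiver's highest payoff among the outcomes that he is willing to obey and that give every player at least her no-information payoff. No appointment yields more than $B$. With two actions, one vice president yields $B$ (Proposition 3). With any number of actions, two vice presidents guarantee $B-\varepsilon$ in every regular hierarchy, however the players break ties (Proposition 5). If the prior is atomless, they attain $B$ exactly, without regularity (Proposition 6). In general, the number two cannot be lowered, and neither the loss $\varepsilon$ nor regularity can be dropped (Proposition 7). Throughout, the receiver is free to choose the utilities of his vice presidents.

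The intuition is as follows. The receiver would like to commit to ignoring any report worth much less than $B$. A deputy who shares his preferences but bears a fixed cost of acting would do this for him. An expected utility maximizer, however, has no fixed costs, since her cost shrinks when action is recommended less often. The second deputy removes this difficulty. She inflates every useful report until the first deputy's cost reaches its ceiling, and the cost becomes fixed in effect.

\vspace{2mm}

\textbf{Related Literature}. The model is the hierarchical version of \citet{KG} introduced by \citet{M} and, independently, by \citet{ABS}. Both papers derive the recursion recalled in Section 3, and both observe that later intermediaries can deter garbling by earlier ones. \citet{ABS} characterize the sender's value by constrained concavification and show that a second intermediary can raise it. We solve the recursion for two actions, and we design intermediaries for the benefit of the receiver. \citet{MZ} study the case of one garbling player. In \citet{LN}, later senders add information rather than remove it.

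Other instruments of the receiver have been studied with one sender and two actions. \citet{I} restricts what the sender can learn, and \citet{TTX} let the receiver commit to bearing costs. In cheap talk, \citet{Iv} shows that the receiver gains from a mediator whose bias is opposite to the sender's. The vice president in Proposition 3 has a similar feature. Chains of cheap-talk intermediaries are studied by \citet{AAK}.

Section 2 describes the model and Section 3 its equilibria. Section 4 treats two actions, Section 5 treats the general case, and Section 6 concludes. The counterexamples are in the Appendix.

\section{Model}

There are players $1,\ldots,n$ (she) and a receiver $R=n+1$ (he), together called agents. Players $2,\ldots,n$ are the intermediaries. The state $\omega$ is drawn from an arbitrary probability space $\Omega$. The receiver chooses from a finite set $\mathcal A$, and agent $i$ gets an integrable utility $u_i^a(\omega)$ from action $a$. We assume that the receiver has a unique optimal action at the prior, called the \emph{default} and labeled $0$. Subtracting a function of the state, we normalize $u_i^0=0$ for every agent. Hence $\E[u_R^a]<0$ for $a\ne0$.

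As in \citet[Corollary 2]{M}, signals are action recommendations. An \emph{outcome} is a family $x=(x_a)_{a\in\mathcal A}$ of measurable functions $x_a:\Omega\to[0,1]$ that sum to one. Here $x_a(\omega)$ is the probability of recommending $a$ in state $\omega$, and we identify functions that agree almost surely. Let
$$U_i(x)=\sum_a\E[u_i^ax_a],\qquad p(x)=\E[1-x_0].$$
An action $a$ is optimal at a signal $z:\Omega\to[0,1]$ if it maximizes $\E[u_R^az]$. An outcome $x$ is \emph{obedient} if each $a$ is optimal at $x_a$. We write $y\preceq x$, and call $y$ a \emph{garbling} of $x$, if $y_b=\sum_aT_{ab}x_a$ for a stochastic matrix $T$. The \emph{no-information outcome} $o$ always recommends the default. It is a garbling of every outcome, it gives everyone zero, and its only obedient garbling is itself.

Player 1 chooses an outcome and hands it to player 2. Each intermediary in turn observes the earlier choices and hands on a garbling of the outcome she was handed. Then the state and the signals are realized, and the receiver takes an optimal action at the last signal. The resulting \emph{final outcome} is an obedient garbling of player $n$'s choice.

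\head{Assumption 1}: The receiver follows a recommendation whenever it is optimal.\footnote{Player $n$ chooses the recommendation, so this is the usual tie-breaking in her favor.}

\head{Assumption 2}: An intermediary hands on what she was handed whenever doing so is a best response.

\section{Equilibrium}

An \emph{equilibrium} is a pure subgame perfect equilibrium satisfying Assumptions 1 and 2. For $\delta\ge0$, a \emph{$\delta$-equilibrium} is a pure strategy profile satisfying Assumption 1 in which no player can gain more than $\delta$ at any history. It need not satisfy Assumption 2. Payoffs are bounded, so backward induction gives a $\delta$-equilibrium for every $\delta>0$.

Let $\Gamma_{n+1}$ be the set of obedient outcomes, and for $i=n,\ldots,2$ let
$$\Gamma_i=\{x\in\Gamma_{i+1}:\ U_i(x)\ge U_i(y)\text{ for all }y\in\Gamma_{i+1}\text{ with }y\preceq x\}.$$
Clearly $o\in\Gamma_i$, and therefore $U_i\ge0$ on $\Gamma_i$. The next lemma is the recursion of \citet{M} and \citet{ABS}.

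\head{Lemma 1}: The final outcome of every equilibrium maximizes $U_1$ on $\Gamma_2$. Conversely, suppose that $U_i$ attains its maximum on $\{y\in\Gamma_{i+1}:y\preceq x\}$ for every intermediary $i$ and every $x$. Then every maximizer of $U_1$ on $\Gamma_2$ is an equilibrium outcome.

\head{Proof}: We claim that when agent $i\ge2$ is handed $x$, the final outcome is a garbling of $x$ in $\Gamma_i$, and equals $x$ if $x\in\Gamma_i$. For the receiver, this follows from Assumption 1. If it holds for $i+1$, the final outcomes that player $i$ can bring about are exactly the $y\in\Gamma_{i+1}$ with $y\preceq x$. Her best one lies in $\Gamma_i$ by transitivity of $\preceq$. If $x\in\Gamma_i$, she hands on $x$ by Assumption 2. Thus player 1 chooses from $\Gamma_2$. For the converse, let each intermediary hand on $x$ when this is a best response, and a maximizer otherwise. \done

The garblings of a given outcome form a polytope. The set of all outcomes is weak$^*$ compact, and the $U_i$ are weak$^*$ continuous. So an equilibrium exists whenever each $\Gamma_i$ is a finite union of sets defined by weak linear inequalities.

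A \emph{vice president} is an additional intermediary, placed between player $n$ and the receiver, whose utility the receiver chooses. Call an outcome \emph{feasible} if it is obedient and $U_i(x)\ge0$ for $i=1,\ldots,n$, and let
$$B=\max\{U_R(x):x\text{ is feasible}\}.$$
Each player can force $o$. Hence, with any number of vice presidents, every equilibrium outcome is feasible and gives the receiver at most $B$.

\section{Binary-Action Games}

Let $\mathcal A=\{0,1\}$. We write $x$ for $x_1$ and $u_i$ for $u_i^1$, and we set $m_i=\E[u_i]$. Then $U_i(x)=\E[u_ix]$ and $m_R<0$. An outcome is obedient if and only if $U_R(x)\ge0$. The garblings of $x$ are the functions $ax+b(1-x)$ with $a,b\in[0,1]$.

We say that agent $i$ \emph{wants to dilute} $x$ if $U_i(1-x)>0$, that is, if $U_i(x)<m_i$. She \emph{blocks} $x$ if $U_i(x)=0>m_i$.

\head{Proposition 1. (Two Actions)} For $2\le i\le n+1$, an outcome $x$ belongs to $\Gamma_i$ if and only if
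\begin{enumerate}[label=\alph*.]
\item $U_j(x)\ge0$ for all $j\ge i$, and
\item every $j\ge i$ who wants to dilute $x$ is followed by some agent $l>j$ who blocks $x$.
\end{enumerate}
An equilibrium exists. The equilibrium outcomes are the maximizers of $U_1$ on the union of the convex sets
\begin{align*}
X_1&=\{x:U_i(x)\ge\max(0,m_i)\ \ \forall i\ge2\},\\
X_j&=\{x:U_j(x)=0,\ \ U_i(x)\ge0\ \ \forall i\ge2,\ \ U_i(x)\ge m_i\ \ \forall i>j\},
\end{align*}
where $j\ge2$ ranges over the agents with $m_j<0$.

\gloss{An agent on the verge of rejecting a recommendation protects it from everyone below her, and nothing else protects it.}

\head{Proof}: The claim holds for $i=n+1$, since $U_R(x)\ge0$ implies $U_R(x)>m_R$. Suppose it holds for $i+1$, and let $x\in\Gamma_{i+1}$. If $U_i(x)<0$, then $x\notin\Gamma_i$. If $U_i(x)\ge0$, there are three cases.
\begin{itemize}
\item Player $i$ does not want to dilute $x$. Then $aU_i(x)+bU_i(1-x)\le U_i(x)$ for all $a,b\in[0,1]$, so $x\in\Gamma_i$.
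\item Some $l>i$ blocks $x$. Then $U_l(ax+b(1-x))=bm_l$, so only garblings with $b=0$ can lie in $\Gamma_{i+1}$. These give player $i$ at most $U_i(x)$, so $x\in\Gamma_i$.
\item Player $i$ wants to dilute $x$ and no later agent blocks it. By (b) for $i+1$, no later agent wants to dilute it. Let $x^t=x+t(1-x)$. For $j>i$ we have $U_j(1-x^t)=(1-t)U_j(1-x)\le0$. Also $U_j(x^t)=(1-t)U_j(x)+tm_j\ge0$ for small $t>0$, because $U_j(x)>0$ or $m_j\ge0$. Hence $x^t\in\Gamma_{i+1}$. Since $U_i(x^t)>U_i(x)$, we get $x\notin\Gamma_i$.
\end{itemize}
This proves the characterization. Sorting the outcomes in $\Gamma_2$ by their last blocker $j\ge2$, with $j=1$ if there is none, gives $\Gamma_2=\bigcup_jX_j$. Each $\Gamma_i$ has the same form, so Lemma 1 applies. \done

The next result covers every game with two states. It also covers linear payoff differences under any prior, with no restriction on player 1.

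\head{Proposition 2. (Three Pivotal Intermediaries)} Suppose $u_i=\alpha_i\phi+m_i$ for all $i\ge2$, where $\phi$ is an integrable function with mean zero. There is a set of at most three intermediaries such that deleting any of the others leaves $\Gamma_2$, and hence the equilibrium outcomes, unchanged.

\head{Proof}: We may assume $\alpha_R\ge0$. An obedient $x\neq o$ then has $Q=\E[\phi x]>0$. Put $\rho=p(x)/Q$ and $\nu=(1-p(x))/Q$, so that
$$U_i(x)=Q(\alpha_i+m_i\rho),\qquad U_i(x)-m_i=Q(\alpha_i-m_i\nu).$$
An intermediary with $m_i=0$ and $\alpha_i<0$ forces $\Gamma_2=\{o\}$ by herself. One with $m_i=0$ and $\alpha_i\ge0$ plays no role in Proposition 1. For the other agents, let $k_i=\alpha_i/|m_i|$. If $m_i<0$, condition (a) reads $\rho\le k_i$, and $i$ blocks when equality holds. If $m_i>0$, it reads $\rho\ge-k_i$, and $i$ wants to dilute when $\nu>k_i$.

Let $s$ be the last agent with the least $k_i$ among the agents $i\ge2$ with $m_i<0$. Let $e$ have the least $k_i$ among the intermediaries with $m_i>0$, and let $e'$ have the least $k_i$ among those of them who follow $s$. Set $k_e$ or $k_{e'}$ to $\infty$ if there is no such player. By Proposition 1, $x\in\Gamma_2$ if and only if
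$$-k_e\le\rho\le k_s\quad\text{and}\quad\big[\,\nu\le k_e,\ \text{ or }\ \rho=k_s\text{ and }\nu\le k_{e'}\big].$$
So it suffices to retain $s$, $e$, and $e'$. \done

\head{Proposition 3. (One Vice President)} Let $B>0$ and let $x^*$ be a feasible outcome with $U_R(x^*)=B$. There is a vice president such that some equilibrium gives each original agent $i$ the payoff $U_i(x^*)$. If $U_1(x^*)>0$, every equilibrium gives the receiver $B$.

\gloss{With two actions, one appointment is as good as any number. The best appointee weighs the receiver's interests against those of the initial sender.}

\head{Proof}: We first find an integrable $\psi$ such that
\begin{equation}\label{psi}
\E[\psi]>0,\qquad\E[\psi x^*]=0,\qquad\E[\psi x]\ge0\text{ for all feasible }x.
\end{equation}
If $U_j(x^*)=0<m_j$ for some player $j$, take $\psi=u_j$.

Otherwise, $x^*$ is not bounded away from zero. If it were, $x^*-t(1-x^*)$ would be feasible for small $t>0$ and would give the receiver $(1+t)B-tm_R>B$. We may further assume $\Pr(x^*=0)>0$. Indeed, if this fails, there are $n+2$ disjoint events $F_l$ of positive probability on which $0<x^*\le1/2$. Choose a nonzero vector $(c_l)$ with $\sum_lc_l\E[u_ix^*\one_{F_l}]=0$ for all $n+1$ agents, scaled so that all $|c_l|\le1$ and some $c_l=-1$. Then $x^*(1+\sum_lc_l\one_{F_l})$ is an outcome with the same payoffs that vanishes on some $F_l$, and we replace $x^*$ by it. Now $\psi=\one_{\{x^*=0\}}$ satisfies \eqref{psi}.

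Let $c=U_1(x^*)/B$, and appoint $V$ with
$$u_V=c\,u_R-u_1-M\psi,$$
where $M\ge0$ is so large that $m_V<0$. Since $U_V(x^*)=0$, she blocks $x^*$. By Proposition 1, $x^*$ lies in the set $\Gamma_2$ of the extended hierarchy. Any $x\in\Gamma_2$ with $U_1(x)\ge U_1(x^*)$ is feasible and has $U_V(x)\ge0$, so
$$U_1(x)\le cU_R(x)\le cB=U_1(x^*).$$
Thus $x^*$ maximizes $U_1$ on $\Gamma_2$. If $c>0$, every maximizer has $U_R(x)=B$. \done

Among the outcomes attaining $B$, we can choose $x^*$ to maximize $\sum_iU_i$. It is then Pareto efficient for the original agents among all obedient outcomes. Note that $u_V$ need not be linear in the state even when the other utilities are.

\section{General Games}

We return to an arbitrary finite $\mathcal A$. Let $C=\E[\max_a|u_R^a|]$. The following lemma says that a report of positive value to the receiver can always be inflated.

\head{Lemma 2}: Let $y$ be obedient with $U_R(y)>0$, and let $\theta=U_R(y)/(2|\mathcal A|C)$. There is an obedient $y'\preceq y$ with $y'_0=(1-\theta)y_0$ and $U_R(y')\ge U_R(y)-\theta C$.

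\head{Proof}: Note that $\theta\le1/2$. Choose $a\ne0$ with $\E[u_R^ay_a]\ge2\theta C$, and let $z=y_a+\theta y_0$. Then $\E[u_R^az]\ge\theta C>0$, so an action $b$ that is optimal at $z$ is not the default. Recommend $b$ on $z$ and leave all other recommendations unchanged. The result is obedient, since pooling two signals at which $b$ is optimal keeps $b$ optimal. The receiver's payoff changes by $\E[u_R^bz]-\E[u_R^ay_a]\ge\theta\E[u_R^ay_0]\ge-\theta C$. \done

\subsection{Are There Always a Few Pivotal Players?}

A \emph{subhierarchy} is obtained by deleting some intermediaries and keeping the order of the rest.

\head{Proposition 4. (No Small Pivotal Set)} Suppose $\Omega$ can be partitioned into $d$ events of positive probability, where either $d\ge3$ and $|\mathcal A|\ge2$, or $d\ge2$ and $|\mathcal A|\ge3$. For every $N$ there is a hierarchy with at least $2N$ intermediaries whose unique equilibrium outcome is $o$, while in every proper subhierarchy $\Gamma_2$ contains an outcome that player 1 strictly prefers to $o$. In particular, $o$ is not an equilibrium outcome of any proper subhierarchy.

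\gloss{For unrestricted utilities, the number of relevant intermediaries is bounded only when there are two states and two actions.}

\head{Proof}: See Appendix A. \done

\subsection{Two Vice Presidents}

Actions that no obedient outcome uses play no role, and we delete them. A hierarchy is \emph{regular} if some outcome $x^\circ$ satisfies the feasibility constraints strictly:
$$U_i(x^\circ)>0\ \text{ for }i=1,\ldots,n,\qquad\E[u_R^ax^\circ_a]>\E[u_R^bx^\circ_a]\ \text{ for all }a\ne b.$$
This is Slater's condition for the program defining $B$. With finitely many states, almost every utility profile either is regular or has $B=0$.\footnote{As a constant $t$ is added to $u_R^a$, there is at most one $t$ at which $a$ is optimal at some belief but uniquely optimal at none. As $t$ is added to all $u_i^a$ with $i\le n$ and $a\ne0$, there is at most one $t$ at which some $x\ne o$ is feasible but no obedient outcome gives all players positive payoffs. Outside these null sets, if $B>0$, mixing an obedient outcome that gives all players positive payoffs with a little of a strictly obedient one gives $x^\circ$.}

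\head{Proposition 5. (Two Vice Presidents)} For every regular hierarchy and every $\varepsilon>0$, there are two vice presidents and $\delta_0>0$ such that the receiver gets at least $B-\varepsilon$ in every $\delta$-equilibrium with $0\le\delta\le\delta_0$.

\gloss{Two appointments bring the receiver arbitrarily close to the best outcome that every player would accept. Their number does not depend on the players, the states, or the actions.}

\head{Proof}: \emph{Step 1: the target.} Mix an outcome attaining $B$ with a little of $x^\circ$, and approximate the mixture uniformly by an outcome taking finitely many values. This gives $\hat x$ that satisfies all feasibility constraints strictly and has $U_R(\hat x)>B-\varepsilon/2$. Multiply every $\hat x_a$, $a\ne0$, by the largest $\lambda\ge1$ for which the result, with the remaining probability on the default, is an obedient outcome. Call this outcome $x$. Then $U_R(x)>B-\varepsilon/2$, all $U_i(x)$ are positive, and each $a\neq0$ is uniquely optimal at $x_a$.

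Since $\lambda$ is maximal and $x_0$ takes finitely many values, either $\Pr(x_0=0)>0$, or $\E[u_R^bx_0]=0$ for some $b\ne0$. Let
$$f=\frac{\one_{\{x_0=0\}}}{\Pr(x_0=0)}\qquad\text{or}\qquad f=\frac{u_R^b}{\E[u_R^b]},$$
respectively, and define $\Phi(y)=\E[f(1-y_0)]=1-\E[fy_0]$. There is a constant $C_1\ge0$ such that
\begin{equation}\label{Phi}
\Phi(x)=1,\qquad-C_1U_R(y)\le\Phi(y)\le1\quad\text{for all obedient }y.
\end{equation}
In the first case this holds because $f\ge0$. In the second case, obedience gives $\E[u_R^by_0]\le0$ and $\sum_{a\ne0}\E[u_R^by_a]\le U_R(y)$, and we divide by $\E[u_R^b]<0$.

\emph{Step 2: the appointments.} Let $h^0=0$ and $h^a=u_R^a-\kappa$ for $a\ne0$, with payoff $J(y)=U_R(y)-\kappa p(y)$. Fix $\kappa\in(0,\varepsilon/4)$ so small that $\E[(h^a-h^b)x_a]>0$ whenever $a\ne0$ and $b\ne a$. In particular $J(x)>0$. The same inequality holds for $a=0$ unless $x_0=0$, because $x$ is obedient and $\kappa>0$. If $y$ is the garbling of $x$ by $T$, then
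$$J(x)-J(y)=\sum_{a\ne b}T_{ab}\,\E[(h^a-h^b)x_a].$$
So a garbling that loses little of $J$ moves little probability. Hence there is $\xi>0$ with $\xi<\min(\varepsilon/4,J(x))$ such that
\begin{equation}\label{close}
y\preceq x\ \text{ and }\ J(y)\ge J(x)-\xi\quad\Longrightarrow\quad U_i(y)\ge U_i(x)/2\ \text{ for }i=1,\ldots,n.
\end{equation}
Put $K=J(x)-\xi/2$ and $\eta=\xi/(4K(C+\kappa))$. Appoint $W$ and then $V$, with $V$ next to the receiver. For $a\ne0$ let $u_W^a=h^a-Kf$ and $u_V^a=f+\eta h^a$, so that
$$U_W=J-K\Phi,\qquad U_V=\Phi+\eta J.$$
Below, $\delta$ is small enough in terms of these constants and the utilities only.

\emph{Step 3: every final outcome is negligible or valuable.} Fix a $\delta$-equilibrium, and let $y$ be the final outcome following any history at which $W$ has not yet moved. Since $W$ can force $o$, we have $U_W(y)\ge-\delta$. Since $V$ can bring about any obedient garbling of $y$, none of these gives her more than $U_V(y)+\delta$.

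Let $\theta=U_R(y)/(2|\mathcal A|C)$. If $\theta>0$, the garbling in Lemma 2 raises $\Phi$ by $\theta(1-\Phi(y))$ and lowers $J$ by at most $\theta(C+\kappa)$. Therefore
$$\theta\,\big(1-\Phi(y)-\eta(C+\kappa)\big)\le\delta,$$
and this is also true if $\theta=0$. There are two cases.
\begin{itemize}
\item If $\theta\le\sqrt\delta$, then \eqref{Phi} gives
$$\kappa p(y)=U_R(y)-K\Phi(y)-U_W(y)\le2|\mathcal A|C(1+KC_1)\sqrt\delta+\delta.$$
Utilities are integrable, so the payoffs at $y$ of $W$ and of players $1,\ldots,n$ are bounded by a quantity that depends only on $\delta$ and tends to zero with it. We call $y$ \emph{negligible}.
\item If $\theta>\sqrt\delta$, then $1-\Phi(y)\le\eta(C+\kappa)+\sqrt\delta$. For small $\delta$,
$$J(y)\ge K\Phi(y)-\delta\ge K-\xi/4-K\sqrt\delta-\delta\ge J(x)-\xi.$$
We call $y$ \emph{valuable}.
\end{itemize}

\emph{Step 4: the target is not silenced.} Suppose $W$ is handed $x$. If she hands it on, the final outcome $y$ has $U_V(y)\ge U_V(x)-\delta$, because $V$ could hand on $x$ as well. By \eqref{Phi}, this gives $J(y)\ge J(x)-\delta/\eta$, and then $U_W(y)\ge J(y)-K\ge\xi/2-\delta/\eta$. So $W$'s actual choice gives her at least $\xi/2-\delta/\eta-\delta$. For small $\delta$ the final outcome is not negligible, and so it is valuable.

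Now suppose that the final outcome is valuable whenever the successor of player $i$ is handed $x$. Suppose also that $i$ is handed $x$, or that $i=1$. By handing on $x$, she obtains a valuable garbling of $x$, which gives her at least $U_i(x)/2$ by \eqref{close}. Her actual choice therefore gives her at least $U_i(x)/2-\delta$. Again the final outcome is not negligible, and so it is valuable.

By induction down to player 1, the outcome $y$ on the equilibrium path is valuable. Thus $U_R(y)\ge J(y)\ge U_R(x)-\kappa-\xi>B-\varepsilon$. \done

We state Proposition 5 for $\delta$-equilibria because they always exist for $\delta>0$. It applies to exact equilibria as well, but we do not claim that these exist in this construction. With an atomless prior they do, and more is true.

\head{Proposition 6. (Atomless Priors)} Let the prior be atomless, and let $x$ be any feasible outcome with $U_R(x)>0$. There are two vice presidents for which $\Gamma_2=\{o,x'\}$, where $x'$ gives every original agent the same payoff as $x$. The outcome $x'$ is an equilibrium outcome, and it is the only one if $U_1(x)>0$.

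\gloss{The receiver can make any feasible payoff profile that benefits him a take-it-or-leave-it offer. In particular, he attains $B$.}

\head{Proof}: We use the theorem of \citet{DWW}: given an atomless prior, an outcome $x$, and finitely many integrable functions $g$, there is a partition $(\Omega_a)$ of $\Omega$ with $\E[g\one_{\Omega_a}]=\E[gx_a]$ for all these $g$ and all $a$. Apply it to the functions $u_i^b$, and let $x'_a=\one_{\Omega_a}$. Then $x'$ is feasible and has the same payoffs as $x$.

Put $\kappa=U_R(x')/p(x')>0$ and $G=1+2\max_b|u_R^b|$. Appoint $W$ and then $V$, where for $a\ne0$
$$u_V^a=\one_{\Omega\setminus\Omega_0},\qquad u_W^a=u_R^a-\kappa-G\one_{\Omega\setminus\Omega_a}.$$
The outcome $x'$ maximizes $U_V$, so $x'\in\Gamma_V$. Also $U_W(x')=0$. By Lemma 2, every $y\in\Gamma_V$ either has $U_R(y)=0$ or has $y_0=0$ outside $\Omega_0$. In the first case $U_W(y)\le-\kappa p(y)$, which is negative unless $y=o$. In the second case, in each state, the action chosen by $x'$ is strictly better for $W$ than any other action that $y$ may use. So $U_W(y)<0$ unless $y=x'$.

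Hence $\Gamma_W=\{o,x'\}$, and since $x'$ is feasible, $\Gamma_2=\{o,x'\}$. All the maxima in Lemma 1 are attained: $V$ maximizes over a polytope, $W$ attains hers at $o$, and the others choose from at most two outcomes. \done

The last result shows that Proposition 5 is sharp in three respects.

\head{Proposition 7. (Limits of Vice Presidents)} Each of the following occurs in a hierarchy with three actions and at most three states.
\begin{enumerate}[label=\alph*.]
\item The hierarchy is regular, and there is $\gamma>0$ such that, with any single vice president, the receiver gets at most $B-\gamma$ in every equilibrium, and in some $\delta$-equilibrium for each $\delta>0$.
\item The hierarchy is regular, but with any number of vice presidents, no equilibrium gives the receiver $B$.
\item The hierarchy is not regular and $B>0$, but with any number of vice presidents, every equilibrium outcome is $o$.
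\end{enumerate}

\head{Proof}: See Appendix B. \done

\section{Conclusion}

Outside the case of two states and two actions, the outcome of a hierarchy can depend on all of its members. A receiver who can choose his two closest subordinates nevertheless has a simple problem. In a regular hierarchy, his value is that of one linear program, in which the other players appear only through their participation constraints and their order does not matter.

Our vice presidents are tailored to the hierarchy. It remains open what the receiver can achieve when he must choose from a restricted pool of candidates, or when he does not know the players' preferences.

\section{Appendix A: Proof of Proposition 4}

It suffices to treat three states with two actions, and two states with three actions. Extra actions can be given utility $-1$ for the receiver, so that no obedient outcome uses them. On a larger state space, we take all utilities constant on the cells of a partition. Averaging an outcome over the cells then preserves payoffs and commutes with garbling, so it does not affect membership in any $\Gamma_i$. In the finite case, every linear function of the probabilities $x_a(\omega)$, $a\ne0$, is the payoff $U_i$ of some utility, so we specify payoffs directly.

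\subsection*{The Common Configuration}

Let $K=3N^2$, $g_{-1}(t)=K+1$, and
$$g_k(t)=K+k^2-2kt=K-t^2+(t-k)^2,\qquad k=0,\ldots,N-1.$$
In both constructions the agents appear in the order
$$1,\ S_{N-1},\ E_{N-1},\ \ldots,\ S_0,\ E_0,\ S_{-1},\ \ldots$$
We call the agents from $S_{-1}$ onward the \emph{tail}. Player 1 has $U_1=p$, so she strictly prefers every other outcome to $o$. We must show that an equilibrium exists, that $\Gamma_2=\{o\}$, and that $\Gamma_2\ne\{o\}$ in every proper subhierarchy.

Each construction defines \emph{admissible} outcomes, all different from $o$, with coordinates $(t,r)$. It also says when $E_k$ wants to dilute such an outcome. The following properties will hold.
\begin{enumerate}[label=(F\arabic*)]
\item In a subhierarchy that keeps the tail, an outcome $x\ne o$ lies in $\Gamma_2$ if and only if it is admissible, $r\le g_k(t)$ for each retained $S_k$, $U_{E_k}(x)\ge0$ for each retained $E_k$, and each retained $E_k$ who wants to dilute $x$ is followed by a retained $S_l$ with $r=g_l(t)$.
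\item $E_{N-1}$ wants to dilute every admissible outcome, and $E_k$ wants to dilute those with $t<k+1$.
\item For $0\le k\le N-1$ and $r\in\{K-k^2,K-k^2+1\}$, there is an admissible outcome with coordinates $(k,r)$ that gives every $E_l$ a nonnegative payoff and that no $E_l$ with $l<k$ wants to dilute.
\end{enumerate}

Suppose that $x\ne o$ lies in $\Gamma_2$ for the full hierarchy. Applying (F1) and (F2) to $E_{N-1}$, we get $r=g_l(t)$ for some $l\le N-2$. Take the least such $l$. Since $g_{-1}(t)>g_0(t)\ge r$, we have $l\ge0$. No $S_j$ after $E_l$ has $r=g_j(t)$, so $E_l$ does not want to dilute $x$, and $t\ge l+1$. But then $g_{l+1}(t)=g_l(t)+2l+1-2t<r$, contradicting (F1). Thus $\Gamma_2=\{o\}$.

Now take a proper subhierarchy that keeps the tail. Let $k$ be the least index for which $S_k$ or $E_k$ is deleted.
\begin{itemize}
\item If $S_k$ is deleted, use the outcome in (F3) with $r=K-k^2+1$. Then $r\le g_l(k)$ for all $l\ne k$, with equality for $l=k-1$. The agent $S_{k-1}$ is retained and follows every $E_l$ with $l\ge k$.
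\item If $S_k$ is retained and $E_k$ is deleted, use the outcome with $r=K-k^2$. Then $r\le g_l(k)$ for all $l$, with equality for $l=k$. The agent $S_k$ follows every $E_l$ with $l>k$.
\end{itemize}
In both cases the outcome lies in $\Gamma_2$ by (F1).

\subsection*{Three States and Two Actions}

Write $x^1,x^2,x^3$ for the probabilities of action 1 in the three states. Let $\sigma=2x^1-x^2-x^3$ and $\tau=N(x^1-x^2)$, both of which vanish at $x\equiv1$. The tail is $S_{-1}=R$. Define
\begin{align*}
U_R&=(K+1)\sigma-x^1,&U_{S_k}&=(K+k^2)\sigma-2k\tau-x^1,\\
U_{E_{N-1}}&=p,&U_{E_k}&=\tau-(k+1)\sigma+Nx^1\quad(k\le N-2).
\end{align*}
The admissible outcomes are the obedient $x\ne o$. They have $\sigma>0$, since $\sigma\le0$ and $U_R\ge0$ force $x^1=x^2=x^3=0$. Put $t=\tau/\sigma$ and $r=x^1/\sigma$.

For all $k\ge-1$ we have $U_{S_k}=\sigma(g_k(t)-r)$ and $m_{S_k}=-1$, while every $m_{E_k}$ is positive. So Proposition 1 gives (F1) and the existence of an equilibrium. For $k\le N-2$,
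$$U_{E_k}-m_{E_k}=\sigma(t-k-1)-N(1-x^1).$$
Together with $p(x)<1$, this gives (F2). For (F3), note that $r\ge1$ and take
$$x^1=1,\qquad x^2=1-\frac{k}{Nr},\qquad x^3=1-\frac{N-k}{Nr}.$$
This outcome has coordinates $(k,r)$. For $l\le N-2$ it gives $U_{E_l}=N+(k-l-1)/r$, which is positive, and is at least $m_{E_l}=N$ when $l<k$.

\subsection*{Two States and Three Actions}

The states are $0,1$ and the actions are $0,H,L$. Write $h=(h_0,h_1)$ and $\ell=(\ell_0,\ell_1)$ for the probabilities of $H$ and $L$ in the two states. Let $\Delta h=h_1-h_0$, $\Delta\ell=\ell_0-\ell_1$, and $M=K+2$. The tail is $S_{-1}=W$, then $V$, then $R$. For $0\le k\le N-1$, define
\begin{align*}
U_R&=(M\Delta h-h_0)+(M\Delta\ell-\ell_1),\qquad\qquad U_V=p,\\
U_W&=(K+1)\Delta h-h_0-2N\ell_1,\\
U_{S_k}&=g_k(N-1)\Delta h-h_0-2(N-k)\ell_1+M(\Delta h-\Delta\ell),\\
U_{E_k}&=N(h_1+\ell_1)+(N-2-k)\Delta h-\ell_1.
\end{align*}
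The admissible outcomes are the obedient ones that never recommend the default. They form a polytope, on which $\sigma=\Delta h=\Delta\ell>0$. They are parametrized by $\alpha=h_0/\sigma$ and $\beta=\ell_1/\sigma$, with $(\alpha,\beta)\in[0,M]^2$ and $\sigma=1/(1+\alpha+\beta)$. Put $t=N-1-\beta$ and $r=\alpha+2N\beta$. On admissible outcomes,
$$U_{S_k}=\sigma(g_k(t)-r)\quad(k\ge-1),\qquad U_{E_k}=N+\sigma(t-k-1)\ge0.$$
Say that $E_k$ wants to dilute if $t<k+1$. Then (F2) holds because $t\le N-1$. For (F3), take $\beta=N-1-k$ and $\alpha=r-2N\beta\in[0,K+1]$.

We turn to (F1). Admissible outcomes maximize $U_V$, so they lie in $\Gamma_V$. By Lemma 2, every other outcome in $\Gamma_V$ has $U_R=0$, that is, $M\Delta h=h_0$ and $M\Delta\ell=\ell_1$. Such an outcome gives $U_W=-\Delta h-2N\ell_1$, which is negative unless the outcome is $o$. So from $W$ backward, only $o$ and admissible outcomes matter.

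The numbers $1+1/\alpha$ and $1+1/\beta$ are the likelihood ratios of the two signals. Hence an admissible garbling weakly raises $\alpha$ and $\beta$, and weakly lowers $\sigma$ and $t$. Moving a small fraction of $\ell$ into $h$ raises $\alpha$ slightly and keeps $\beta$ fixed. We now argue backward along the chain.
\begin{itemize}
\item For $S_k$, the factor $g_k(t)-r$ is strictly decreasing in both $\alpha$ and $\beta$. If her payoff is nonnegative, no admissible garbling raises it, so she adds only the constraint $r\le g_k(t)$. If her payoff is zero, every other admissible garbling makes it negative.
\item If $t\ge k+1$, no admissible garbling raises $U_{E_k}$.
\item If $t<k+1$ and a later $S_l$ has payoff zero, $E_k$ can bring about only the outcome itself or $o$, so she hands it on.
\item If $t<k+1$ and all later $S_l$ have positive payoffs, then by induction no later $E_l$ wants to dilute. Raising $\alpha$ slightly keeps the outcome admissible, since $\alpha\le K+1<M$, and preserves all the later constraints. It lowers $\sigma$ and so strictly benefits $E_k$.
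\end{itemize}
This proves (F1). The maxima in Lemma 1 are attained: $V$ maximizes over a polytope, $W$ in effect over $o$ and a polytope, and the sets $\Gamma_i$ from $W$ backward are closed. So an equilibrium exists.

It remains to treat subhierarchies that delete $V$ or $W$. Let $Z=W$ if $W$ is retained, and $Z=R$ otherwise. No retained intermediary follows $Z$. Take an outcome with $\ell=0$ and with $h\ne0$ small and such that $U_Z=0$. Thus $h_0=(K+1)\Delta h$ or $h_0=M\Delta h$. This outcome is obedient, and $L$ is strictly worse than the default at both of its signals. So no obedient garbling of it uses $L$, and Proposition 1 applies with the actions $0$ and $H$. Every retained agent has a nonnegative payoff, because $g_k(N-1)>0$, $M\Delta h\ge h_0$, and $0\le\Delta h\le h_1$. Moreover $m_Z=-1$, so $Z$ blocks the outcome. Hence it lies in $\Gamma_2$. \done

\section{Appendix B: Proof of Proposition 7}

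\textbf{Part (a).} Let $n=1$, $\mathcal A=\{0,1,2\}$, and let the states $0,1,2$ be equally likely. For $a\in\{1,2\}$, let $u_R^a=1$ in state $a$ and $u_R^a=-1$ otherwise. Let $u_1^1\equiv2$, and let $u_1^2$ equal $1,0,-1$ in states $0,1,2$. Full revelation is strictly obedient, gives player 1 the payoff $1/3$, and is the unique maximizer of $U_R$. So the hierarchy is regular and $B=2/3$. By compactness, there is $\gamma>0$ such that every outcome $x$ with $U_R(x)>B-\gamma$ is strictly obedient and satisfies
$$\E[u_1^1x_0]>0,\qquad\E[u_1^2x_0]>0,\qquad\E[u_1^2x_2]<0.$$
Call such outcomes \emph{good}.

Fix a vice president $V$. Let $O$ be the set of obedient outcomes $x$ such that each $a$ is also a best action for $V$ at $x_a$. This set is compact and contained in $\Gamma_2$. A good $x\in\Gamma_2$ lies in $O$, since otherwise $V$ gains by moving a small fraction of some signal to an action she prefers.

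No good $x\in O$ maximizes $U_1$ on $O$. If $V$ is indifferent at $x_0$ between the default and some $a\in\{1,2\}$, move a small fraction of $x_0$ to $a$. Otherwise, move a small fraction of $x_2$ to the default. In both cases the outcome stays in $O$ and $U_1$ increases.

So a maximizer of $U_1$ on $O$ is not good, and player 1 strictly prefers it to every good outcome in $\Gamma_2$. By Lemma 1, no equilibrium outcome is good. Moreover, for each $\delta>0$, some outcome in $\Gamma_2$ that is not good is within $\delta$ of $\sup_{\Gamma_2}U_1$. Let player 1 choose it, and let $V$ best respond as in Assumption 2. This is a $\delta$-equilibrium.

\vspace{2mm}

For the other two parts we use the following observation. \emph{If an equilibrium outcome has $x_a=x_b\ne0$ with $a\ne b$, then every player, including the vice presidents, is indifferent between $a$ and $b$ at this signal.} To see this, for $\lambda\in(0,1)$ replace $(x_a,x_b)$ by $(2\lambda x_a,2(1-\lambda)x_a)$. The resulting outcomes are obedient and are garblings of one another. Suppose that $j$ is the last player who is not indifferent. All later agents get the same payoff from these outcomes, so by backward induction all of them lie in $\Gamma_{j+1}$, as $x$ does. Player $j$ strictly prefers one of them to $x$, contradicting Lemma 1.

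In both parts, $n=2$, there are two states and three actions, and $h,\ell$ are as in Appendix A.

\vspace{2mm}

\textbf{Part (b).} Let $D=\ell_0-2\ell_1$ and
$$U_R=D+h_1-2h_0,\qquad U_1=\frac{h_0}2-D+\Big(\ell_1-\frac{h_1}2\Big),\qquad U_2=\frac{h_0}2-D-\Big(\ell_1-\frac{h_1}2\Big).$$
For small $s>0$, the outcome $h=(s,4s)$, $\ell=(17s/4,2s)$ shows that the hierarchy is regular. A feasible outcome has $0\le D\le h_0/2$. It also has $2h_1\le1+D+h_0$, because $L$ is not better than the default at $x_0$. Hence
$$U_R\le\tfrac12+\tfrac32(D-h_0)\le\tfrac12-\tfrac34h_0.$$
So $B=1/2$, and it is attained only at $h=(0,1/2)$, $\ell=(1/2,1/4)$. There $x_0=\ell$, and player 2 strictly prefers the default to $L$ at this signal. By the observation, this is never an equilibrium outcome.

\vspace{2mm}

\textbf{Part (c).} Let
$$U_R=h_1+\ell_1-2(h_0+\ell_0),\qquad U_1=h_1-\ell_1-h_0-\ell_0,\qquad U_2=\ell_1-h_1-h_0-\ell_0.$$
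The feasible outcomes are those with $h=\ell=(0,s)$ for $s\in[0,1/2]$, so $B=1$. If $s>0$, player 2 strictly prefers $L$ to $H$ at this signal. By the observation, only $o$ can be an equilibrium outcome. \done

\end{document}
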